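\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}

\title{Unique realizability of generic crystals is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the global rigidity of generic periodic bar-joint frameworks when equivalent frameworks are not required to share the given periodicity. For every $d\geq 2$, we prove that no algorithm can decide from a $\Z^d$-gain graph whether all of its generic realizations in $\R^d$ are determined by their edge lengths. The same holds if only equivalent frameworks that are periodic under some sublattice are considered. We also show that neither property is generic, and that a generic crystal can be uniquely realizable among all periodic frameworks while having a second, aperiodic realization. Thus the periodic versions of the theorems of Connelly, of Gortler, Healy and Thurston, and of Jackson and Jord\'an have no effective counterparts without forced periodicity.
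\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A bar-joint framework is globally rigid if its edge lengths determine it up to congruence. For finite frameworks, a genericity assumption makes this property tractable. By results of Connelly \cite{Con} and of Gortler, Healy and Thurston \cite{GHT}, generic global rigidity is equivalent to a rank condition on stress matrices and depends only on the graph. In the plane, Jackson and Jord\'an \cite{JJ} characterized the graphs in question combinatorially.

Crystals are modeled by infinite periodic frameworks. Most of their rigidity theory uses the model of Borcea and Streinu \cite{BS}, in which a framework is compared only with frameworks that are periodic under the same group. In this model the finite theory has been reproduced with considerable success. Malestein and Theran \cite{MT13} characterized generic local rigidity in the plane, and Kaszanitzky, Schulze and Tanigawa \cite{KST} characterized generic global rigidity in the plane for a fixed lattice. Dewar, Schulze, Tanigawa and Theran \cite{DSTT} then introduced periodic stress matrices. They proved in all dimensions, for both fixed and flexible lattices, that generic global rigidity is equivalent to a rank condition and depends only on the gain graph. For finite symmetry groups, see the recent work of Cruickshank, Kir\'aly, Schulze and Tanigawa \cite{CKST}.

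These results leave open whether a generic crystal is actually determined by its bond lengths, since a second realization might have a larger unit cell or no unit cell at all. The corresponding first-order questions have algebraic answers. Malestein and Theran \cite{MT14} showed that infinitesimal \emph{ultrarigidity}, that is, infinitesimal rigidity with respect to every sublattice, is decidable. Kastis and Power \cite{KP} analyzed arbitrary infinitesimal motions of a crystal using a matrix of Laurent polynomials. It is therefore natural to look for a stress matrix condition, or in the plane a combinatorial condition, which characterizes generic global rigidity without forced periodicity.

\subsection{Our contributions}

We show that there is no such characterization that can be checked by an algorithm. Call a placement of the vertices of a periodic framework an \emph{isomer} if it has the same edge lengths as the framework but is not congruent to it. Global rigidity in the sense of \cite{DSTT} means that there is no isomer with the given periodicity. We say that the framework is \emph{globally ultrarigid} if no isomer is periodic under a sublattice of finite index, and \emph{absolutely globally rigid} if there is no isomer at all. Precise definitions are in Section~\ref{sec:prelim}.

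\begin{theorem}\label{main:undecidable}
Fix $d\geq 2$. Each of the following problems, whose input is a $\Z^d$-gain graph $G$, is undecidable:
\begin{enumerate}
\item Is every generic realization of $G$ in $\R^d$ absolutely globally rigid?
\item Is every generic realization of $G$ in $\R^d$ globally ultrarigid?
\end{enumerate}
Both remain undecidable for gain graphs whose generic realizations are all globally rigid.
\end{theorem}

The two properties are different, so it is not enough to examine all supercells.

\begin{theorem}\label{main:aperiodic}
For every $d\geq2$ there is a $\Z^d$-gain graph such that every generic realization is globally ultrarigid, while every generic realization in some non-empty open set has an isomer.
\end{theorem}

In contrast with \cite[Theorems 1.3 and 1.4]{DSTT}, neither property is generic.

\begin{theorem}\label{main:nongeneric}
For every $d\geq2$ there is a $\Z^d$-gain graph with non-empty open sets $U_0,U_1$ of realizations such that every generic realization in $U_0$ is absolutely globally rigid, and no generic realization in $U_1$ is globally ultrarigid.
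\end{theorem}

For $d\geq3$ these phenomena are not caused by degenerate placements. All three theorems remain true if we only admit isomers in which each vertex is displaced by a bounded amount and the distances between distinct vertices are bounded away from zero.

Linkages with specially chosen lengths have long been known to simulate computations; see Saxe \cite{Saxe} and Kapovich and Millson \cite{KM}. Here we cannot choose the lengths, and the only coincidences at our disposal come from periodicity. Our main tool is a subgraph, called a \emph{rotor}, which has no degree of freedom unless certain vertices coincide, in which case it can spin although its edge lengths are generic. We attach to the rotors more redundant constraints than the rest of the framework can absorb. An isomer must then use the freedom of the rotors, which forces it to have prescribed coincidences of vertices. With these coincidences we encode the domino problem.

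\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains the definitions and derives the theorems above from a single reduction, Theorem~\ref{thm:reduction}. In Section~\ref{sec:algebra} we collect some lemmas on generic points in the plane, and in Section~\ref{sec:construction} we construct our graphs. Section~\ref{sec:necessary} shows that an isomer yields a solution of a coloring problem, and Section~\ref{sec:sufficient} shows the converse for an open set of realizations. We pass to higher dimensions and complete the proof in Section~\ref{sec:lift}. The coloring problem is related to Wang tilings in Appendix~\ref{app}.

\section{Periodic frameworks and colorings}\label{sec:prelim}

\subsection{Basic definitions}

A \emph{$\Z^d$-gain graph} $G=(V,E)$ is a finite directed multigraph whose edges are labeled by elements of $\Z^d$. Its \emph{covering graph} $\tilde G$, which we assume to be simple, has a vertex $v_\gamma$ for each $v\in V$ and $\gamma\in\Z^d$. An edge from $u$ to $v$ with label $\alpha$ gives the edges $u_\gamma v_{\gamma+\alpha}$ of $\tilde G$. We say that $v_\gamma$ has \emph{name} $v$ and lies in \emph{cell} $\gamma$, and we identify $v$ with $v_0$.

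A \emph{realization} of $G$ is a pair $(p,L)$ with $p:V\to\R^d$ and $L\in\R^{d\times d}$. We extend $p$ to $\tilde G$ by $p(v_\gamma)=p(v)+L\gamma$. As in \cite{DSTT}, the realization is \emph{generic} if its $d|V|+d^2$ coordinates are algebraically independent over $\Q$. Generic realizations are dense.

A \emph{placement} is an arbitrary map $q$ from the vertices of $\tilde G$ to $\R^d$. It is \emph{equivalent} to $p$ if $\|q(r)-q(r')\|=\|p(r)-p(r')\|$ for all edges $rr'$ of $\tilde G$, and \emph{congruent} to $p$ if this holds for all pairs of vertices. For a finite-index subgroup $\Lambda\leq\Z^d$, it is \emph{$\Lambda$-periodic} if there is a matrix $L'$ with $q(v_{\gamma+\lambda})=q(v_\gamma)+L'\lambda$ for all $v_\gamma$ and all $\lambda\in\Lambda$. It is \emph{periodic} if this holds for some such $\Lambda$.

\begin{definition}
An \emph{isomer} of $(G,p,L)$ is a placement which is equivalent but not congruent to $p$. The framework $(G,p,L)$ is \emph{globally rigid} if it has no $\Z^d$-periodic isomer, \emph{globally ultrarigid} if it has no periodic isomer, and \emph{absolutely globally rigid} if it has no isomer.
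\end{definition}

\subsection{A coloring problem}

Throughout, $\cF$ is a non-empty finite family of finite subsets of $\Z^2$, each with at least two elements. An \emph{$\cF$-coloring} is a map $\chi:\Z^2\to\{0,1\}$ which is non-constant on $\gamma+F$ for all $\gamma\in\Z^2$ and $F\in\cF$. A coloring or a tiling is \emph{periodic} if it is invariant under a finite-index subgroup of $\Z^2$.

Recall that Wang tiles are unit squares with labeled sides, whose translates are to be placed on $\Z^2$ so that adjacent labels match.

\begin{theorem}[Berger \cite{Ber}; Gurevich and Koryakov \cite{GK}]\label{thm:wang}
It is undecidable whether a finite set of Wang tiles admits a tiling, and it is undecidable whether it admits a periodic tiling. Some finite sets admit a tiling but no periodic tiling.
\end{theorem}

The following elementary lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:coloring}
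From a finite set of Wang tiles one can compute a family $\cF$ such that there is an $\cF$-coloring (respectively, a periodic one) if and only if there is a tiling (respectively, a periodic one).
\end{lemma}

\subsection{The reduction}

We identify $\Z^2$ with $\Z^2\times\{0\}\leq\Z^d$.

\begin{theorem}\label{thm:reduction}
Given $d\geq2$ and $\cF$, one can compute a $\Z^d$-gain graph $G$ with the following properties.
\begin{enumerate}
\item If a generic realization of $G$ has an isomer, then there is an $\cF$-coloring. If the isomer is $\Lambda$-periodic, then the coloring can be chosen invariant under $\Lambda\cap\Z^2$.
\item There is a non-empty open set $U_1$ such that, for generic $(p,L)\in U_1$, every $\cF$-coloring $\chi$ gives an isomer $q$, which is periodic if $\chi$ is. If $d\geq3$, then $q-p$ takes finitely many values and $\inf_{r\neq r'}\|q(r)-q(r')\|>0$.
\item There is a non-empty open set $U_0$ in which no generic realization has an isomer.
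\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{main:undecidable}--\ref{main:nongeneric}]
An $\cF$-coloring is never constant, so by (i) every generic realization of $G$ is globally rigid. By (i) and (ii), all generic realizations are absolutely globally rigid exactly when there is no $\cF$-coloring, and they are all globally ultrarigid exactly when there is no periodic one. Theorems~\ref{main:undecidable} and~\ref{main:aperiodic} now follow from Lemma~\ref{lem:coloring} and Theorem~\ref{thm:wang}. For Theorem~\ref{main:nongeneric}, apply (ii) and (iii) to $\cF=\{\{0,e_1\}\}$. The last sentence of (ii) gives the stronger versions for $d\geq3$.
\end{proof}

\section{Generic points in the plane}\label{sec:algebra}

In this section $K$ is an algebraically closed subfield of $\CC$. We extend the inner product bilinearly to $\CC^2$ and write $\|P\|^2=\langle P,P\rangle$. An \emph{isometry} is a map $P\mapsto MP+t$ with $M^\top M=I$. A point, line or isometry is \emph{over $K$} if it has coefficients in $K$. A list of points is \emph{generic over $K$} if all of their coordinates are algebraically independent over $K$. We write $K\langle P_1,\dots,P_n\rangle$ for the algebraic closure of the field generated by $K$ and the coordinates of the points $P_j$.

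\begin{lemma}\label{lem:two}
Let $P_1,P_2$ be points over $K$.
\begin{enumerate}
\item If $\|Z-P_1\|^2$ and $\|Z-P_2\|^2$ are distinct elements of $K$, then $Z$ is over $K$.
\item If $P_1\neq P_2$ and $Z$ is generic over $K$, then $\|Z-P_1\|^2$ and $\|Z-P_2\|^2$ are algebraically independent over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $P_1\neq P_2$, so subtracting the two equations puts $Z$ on a line over $K$. One of the two values is non-zero, so $Z$ also lies on an irreducible conic over $K$. The intersection is finite, and hence consists of points over $K$. In (ii) the two values are distinct, so by (i) the generic point $Z$ is algebraic over the field they generate over $K$.
\end{proof}

The next lemma is a form of an argument used by Jackson, Jord\'an and Szabadka \cite{JJS} and by Tanigawa \cite{Tan}. We include the proof since we need it for complex points.

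\begin{lemma}\label{lem:three}
Let $P_1,P_2,P_3,Q_1,Q_2,Q_3$ be over $K$, with $P_1,P_2,P_3$ not collinear. Suppose that $P$ is generic over $K$ and that $\|Q-Q_j\|^2=\|P-P_j\|^2$ for $j=1,2,3$. Then some isometry over $K$ maps $P$ to $Q$ and each $P_j$ to $Q_j$.
\end{lemma}

\begin{proof}
We may assume $P_3=Q_3=0$. Then $\|Q\|^2=\|P\|^2$ and
\[
2\langle Q,Q_j\rangle-\|Q_j\|^2=2\langle P,P_j\rangle-\|P_j\|^2\qquad(j=1,2).
\]
A linear dependence between $Q_1$ and $Q_2$ would put $P$ on a line over $K$. Hence we can solve these equations to get $Q=MP+t$ with $M$ and $t$ over $K$. As $P$ is generic, $\|MP+t\|^2=\|P\|^2$ is an identity in $P$, so $M^\top M=I$ and $t=0$. Comparing linear terms in the displayed equations gives $M^\top Q_j=P_j$.
\end{proof}

We use this to show that a single generic path can test many vertices at once.

\begin{lemma}\label{lem:path}
Let $p,q$ be equivalent placements of a graph in $\R^2$. Let $z_0z_1\cdots z_{n+1}$ be a walk with $n\geq2$, and let $t_j$ be a neighbor of $z_j$ for $1\leq j\leq n$. Suppose that
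\begin{itemize}
\item the values of $p$ and $q$ at $z_0,z_{n+1},t_1,\dots,t_n$ are over $K$,
\item $p(z_1),\dots,p(z_n)$ are generic over $K$, and
\item $p(z_0)\neq p(t_1)$ and $p(z_{n+1})\neq p(t_n)$.
\end{itemize}
Then $p$ and $q$ are congruent on $\{z_0,\dots,z_{n+1},t_1,\dots,t_n\}$.
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:two} along the walk from either end, we see that $q(z_j)$ is over both $K\langle p(z_1),\dots,p(z_j)\rangle$ and $K\langle p(z_j),\dots,p(z_n)\rangle$. So $q(z_{j-1})$ and $q(z_{j+1})$ are over $K_j=K\langle p(z_l):l\neq j\rangle$, while $p(z_j)$ is generic over $K_j$. Lemma~\ref{lem:three} gives an isometry $g_j$ over $K_j$ with $q=g_j\circ p$ on $z_{j-1},z_j,z_{j+1},t_j$.

For $j<n$, the isometry $g_j$ is determined by its values at the non-collinear points $p(z_{j-1})$, $p(z_j)$, $p(t_j)$, so it is also over $K_{j+1}$. Now $g_j$ and $g_{j+1}$ are both over $K_{j+1}$ and agree at $p(z_{j+1})$, which is generic over this field. Hence $g_j=g_{j+1}$.
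\end{proof}

\section{The construction}\label{sec:construction}

Fix $\cF$, and fix a square $\Omega=\{-R,\dots,R\}^2$ with $R\geq1$ which contains every member of $\cF$. We construct two $\Z^2$-periodic graphs $H_1$ and $H_2$, both to be realized in the plane. The graph $H_1$ is the covering graph used for $d=2$. The graph $H_2$ will be a projection of the covering graph used for $d\geq3$.

Each graph consists of a periodic subgraph called the \emph{base}, and of \emph{modules} attached to the base. In $H_2$, every vertex $v_\gamma$ outside the base has a second copy $\sigma v_\gamma$. The involution $\sigma$ exchanges the two copies and fixes the base. In $H_1$ we let $\sigma$ be the identity. Whenever we list an edge, we also include all of its images under translations and $\sigma$.

A realization of either graph consists of a matrix $L\in\R^{2\times2}$ and one point $p(v)$ for each name $v$, and we set
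\[
p(v_\gamma)=p(\sigma v_\gamma)=p(v)+L\gamma .
\]
Genericity refers to $L$ and the points $p(v)$. Placements are arbitrary, and need not be invariant under $\sigma$.

\subsection{Modules}

Both bases have names $a,b,x$, possibly among others. The \emph{window} $W$ is the finite set of base vertices in the cells of $\Omega$. A module consists of a number of \emph{rotors}, described below, and a \emph{test path}. Each rotor has a distinguished vertex $h$, its \emph{hub}, and a distinguished vertex $v$, its \emph{arm}.

To define the test path, choose a list $t_0,\dots,t_n$ of \emph{inputs}, each of which is an arm of the module or a vertex of $W$, such that
\begin{itemize}
\item $t_0=t_n=a$, and every vertex of $W$ occurs;
\item every arm of the module occurs exactly once, at an index divisible by $4$.
\end{itemize}
The test path is a path $y^0y^1\cdots y^n$ on new names, together with the edges $y^jt_j$ for all $j$, and the edges $y^0b$ and $y^nb$.

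Modules are added in \emph{batches}. A batch consists of $2|W|+1$ copies of one module, and all rotors and test paths have disjoint sets of names.

\subsection{The graph \texorpdfstring{$H_1$}{H1}}

The base contains the triangle $abx$ and one \emph{wheel} for each $F\in\cF$. To define the wheel, choose an odd prime $m\geq|F|$ and list all elements of $F$, with repetitions if necessary, as $f_0,\dots,f_{m-1}$ with $f_0\neq f_1$. The wheel is a cycle $z^0\cdots z^{m-1}$ on new names together with the edges $z^jx_{f_j}$.

For $s\in\{a,b\}$, a \emph{rotor on $s$} has names $h,u,w,v$ and edges
\[
sh,\quad su,\quad sw,\quad sv,\qquad hu,\quad hw,\quad hv,\qquad hu_{e_1},\quad hw_{e_2}.
\]
We call $s_\gamma$ the \emph{pin} of $h_\gamma,u_\gamma,w_\gamma$ and $v_\gamma$. Put $N=4\cdot2^{|\Omega+\Omega|}$. For each $s\in\{a,b\}$ we add a batch of modules, each with $N$ rotors on $s$.

\subsection{The graph \texorpdfstring{$H_2$}{H2}}

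The base has names $a,b,x$ and the edge $ab$. A \emph{literal} is a pair $(A,A')=(s_\alpha,x_\alpha)$ with $s\in\{a,b\}$ and $\alpha\in\Omega$. A \emph{rotor on $(A,A')$} has names $h,h',u,w,v$ and edges
\[
Ah,\quad Au,\quad Av,\quad A'w,\quad A'h',\qquad hv,\qquad hw,\quad wh',\quad h'u,\quad u(\sigma h).
\]
The images of the last four edges under $\sigma$ complete a cycle of length $8$. The \emph{pin} of a vertex of the rotor is again its neighbor in the base.

The following sets of literals are called \emph{clauses}:
\[
\{(a,x),(b,x)\},\qquad\text{and}\qquad
\{(s_f,x_f):f\in F\}\quad\text{for }s\in\{a,b\},\ F\in\cF .
\]
For each clause we add a batch of modules, each with two rotors on every literal of the clause. Note that $H_2$ is connected, because of the test paths.

\begin{definition}
Let $q$ be a placement. A rotor of $H_1$ on $s$ is \emph{loose at $\gamma$} if $q(s_\gamma)=q(s_{\gamma-e_1})=q(s_{\gamma-e_2})$. A rotor of $H_2$ on $(s_\alpha,x_\alpha)$ is \emph{loose at $\gamma$} if $q(s_{\gamma+\alpha})=q(x_{\gamma+\alpha})$.
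\end{definition}

\section{Necessary conditions for the existence of an isomer}\label{sec:necessary}

In this section $(p,L)$ is any generic realization of $H_1$ or $H_2$, and $q$ is any equivalent placement in $\R^2$. Let $K_0$ be the algebraic closure of the field generated by $L$ and the values of $p$ on the base, and put
\[
K^\gamma=K_0\langle q(r):r\in W+\gamma\rangle .
\]
This field has transcendence degree at most $2|W|$ over $K_0$. The edges at any vertex of a rotor or wheel have distinct non-zero lengths, by genericity. We use this without comment when applying Lemma~\ref{lem:two}.

\subsection{Rotors that are not loose}

The following lemma is the key step. Its proof uses isotropic coordinates and valuations, which were applied to flexible frameworks by Grasegger, Legersk\'y and Schicho \cite{GLS}. For $H_1$, all references to $h'$ should be omitted.

\begin{lemma}\label{lem:rotor}
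Suppose that a rotor is not loose at $\gamma$, and that $p(h),p(h'),p(u),p(w)$ are generic over $K^\gamma$. Then $q(h_\gamma)$ and $q(\sigma h_\gamma)$ are over $K^\gamma\langle p(h),p(h'),p(u),p(w)\rangle$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $q(h)$, with $\gamma=0$. Write
\[
K=K^\gamma,\qquad K_1=K\langle p(h),p(h')\rangle,\qquad K_2=K_1\langle p(u),p(w)\rangle .
\]
We consider the following cycle $r_0r_1\cdots r_7$:
\[
\begin{array}{c|cccccccc}
 & r_0&r_1&r_2&r_3&r_4&r_5&r_6&r_7\\ \hline
H_1& h&u&h_{-e_1}&w_{-e_1}&h_{-e_1-e_2}&u_{-e_2}&h_{-e_2}&w\\
H_2& h&\sigma u&\sigma h'&\sigma w&\sigma h&u&h'&w
\end{array}
\]
Let $A_j\in W$ be the pin of $r_j$, and let $Q_j=q(A_j)$, a real point over $K$. In both cases $A_0=A_1$ and $A_2=A_3$. Since the rotor is not loose, we may assume that $Q_0\neq Q_2$; in $H_1$ this may require exchanging the roles of $(u,e_1)$ and $(w,e_2)$.

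We use the isotropic coordinates $X=P_1+iP_2$ and $Y=P_1-iP_2$ of a vector $P=(P_1,P_2)$, so that $\|P\|^2=XY$. Both isotropic coordinates of a non-zero real vector are non-zero. Suppose, for a contradiction, that $q(r_0)$ is not over $K_2$. By Lemma~\ref{lem:two}, neither is $q(r_1)$.

\medskip\noindent\emph{Step 1: choosing a valuation.}
Let $\rho_1,\rho_2,\rho_3$ be the squared lengths of $r_1A_1$, $r_2A_2$ and $r_1r_2$. They are algebraically independent over $K$, since $\rho_2\in K_1\setminus K$ and $\rho_1,\rho_3$ are independent over $K_1$. In isotropic coordinates, write
\[
q(r_1)-Q_0=(\xi,\rho_1/\xi),\qquad q(r_2)-Q_2=(\eta,\rho_2/\eta),\qquad Q_0-Q_2=(D,D').
\]
Then $\xi$ is transcendental over $K_2$ and $DD'\neq0$. With $f=(D+\xi)(D'+\rho_1/\xi)$, the equation of the edge $r_1r_2$ becomes
\begin{equation}\label{eq:quadratic}
(D'+\rho_1/\xi)\,\eta^2-(f+\rho_2-\rho_3)\,\eta+(D+\xi)\rho_2=0 .
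\end{equation}
Its discriminant is
\[
\bigl(f-(\sqrt{\rho_2}+\sqrt{\rho_3})^2\bigr)\bigl(f-(\sqrt{\rho_2}-\sqrt{\rho_3})^2\bigr).
\]
As a function of $\xi$, $f$ has degree two and its critical values are algebraic over $K(\rho_1)$. So the discriminant has simple zeros, and \eqref{eq:quadratic} is irreducible over $K_2(\xi)$.

After division by $\xi$, the coefficients of \eqref{eq:quadratic} lie in $K_2[[1/\xi]]$, and the equation reduces to $-D'\eta+\rho_2=0$ modulo $1/\xi$. By Hensel's lemma it has a root which is a unit of this ring. Irreducibility gives an embedding of $K_2(\xi,\eta)$ in $K_2((1/\xi))$ sending $\eta$ to that root. We obtain a valuation $\nu$, trivial on $K_2$, with $\nu(\xi)<0$ and $\nu(\eta)=0$.

By Lemma~\ref{lem:two}, the coordinates of $q(r_0),\dots,q(r_7)$ generate a finite extension of $K_2(\xi,\eta)$. We extend $\nu$ to it; the residue field is $K_2$. Call $r_j$ \emph{finite} if both coordinates of $q(r_j)$ have non-negative valuation, and \emph{infinite} otherwise. A finite vertex has a residue $\bar r_j\in K_2^2$, and the residues satisfy the length equations of all edges among the finite vertices and the pins. By construction, $r_1$ is infinite and $r_2$ is finite.

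\medskip\noindent\emph{Step 2: three rules.}
Suppose that $r_l$ is infinite and that its neighbor $r_j$ on the cycle is finite. The isotropic coordinates of $q(r_l)-Q_l$ have a non-zero product in $K_2$. So one of them, say $X$, has negative valuation, and $Y$ has positive valuation. The same is then true of $q(r_l)-q(r_j)$. Thus $\bar r_j$ and $Q_l$ have the same $Y$-coordinate. In either case,
\begin{equation}\label{eq:isotropic}
\|\bar r_j-Q_l\|^2=0 .
\end{equation}
This has the following consequences.
\begin{enumerate}[label=(\alph*)]
\item Consecutive vertices with the same pin are both finite or both infinite.
\item If $r_j$ is finite and has an infinite neighbor, then $\bar r_j$ is over $K\langle p(r_j)\rangle$.
\item Let $j$ be odd, and let $p(r_j)$ be generic over an algebraically closed field $K'\supseteq K_1$. If $r_j$ is finite and one of its neighbors on the cycle is finite with residue over $K'$, then the other neighbor is finite.
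\end{enumerate}
Indeed, (a) holds because the edge $r_jA_j$ has non-zero length, and (b) follows from Lemma~\ref{lem:two}(i). If (c) failed, then \eqref{eq:isotropic} would put $\bar r_j$ on a line over $K$. But its squared distances to $Q_j$ and to the residue of the finite neighbor are algebraically independent over $K'$, by Lemma~\ref{lem:two}(ii).

By (a), $r_0$ is infinite and $r_3$ is finite. By (b), $\bar r_2$ is over $K_1$. By (c), $r_4$ is finite.

\medskip\noindent\emph{Step 3: the contradiction for $H_1$.}
Here $A_7=A_0$ and $A_5=A_6$, so $r_7$ is infinite. If $r_5$ is infinite, then $\bar r_4$ is over $K_1$ by (b). Otherwise $r_6$ is finite and $\bar r_6$ is over $K_1$ by (b), so $\bar r_5$ and $\bar r_4$ are over $K_1\langle p(u)\rangle$. In both cases we can apply Lemma~\ref{lem:three} over $K_1\langle p(u)\rangle$ to $r_3$ and its neighbors $A_2,r_2,r_4$.

Put $P=p(r_2)-p(A_2)=p(r_4)-p(A_4)$, which is generic over $K$. We obtain a complex orthogonal matrix $M$ with
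\[
MP=\bar r_2-Q_2,\qquad M(P-Le_2)=\bar r_4-Q_2 .
\]
In isotropic coordinates, $M$ is diagonal or antidiagonal, and its two non-zero entries have product $1$. By \eqref{eq:isotropic}, one coordinate of $MP$ equals the corresponding coordinate $\kappa\in K\setminus\{0\}$ of $Q_0-Q_2$. After relabeling the two coordinates in the source and in the target of $M$ if necessary, we have $P=(X,Y)$ and $M=\operatorname{diag}(\kappa/X,X/\kappa)$. Write $Le_2=(\ell,\ell')$ in the source and $Q_2-Q_4=(C,C')$ in the target. The edge $r_4A_4$ gives
\[
\Bigl(C+\frac{\kappa(X-\ell)}{X}\Bigr)\Bigl(C'+\frac{X(Y-\ell')}{\kappa}\Bigr)=XY .
\]
As $X$ and $Y$ are algebraically independent over $K$, we may compare coefficients of $Y$. This yields $CX=\kappa\ell\neq0$, contradicting $X\notin K$.

\medskip\noindent\emph{Step 4: the contradiction for $H_2$.}
Here $A_4=A_5=A$ and $A_6=A_7=A'$. Put $K'=K_1\langle p(w)\rangle$. By Lemma~\ref{lem:two}, $\bar r_3$ and $\bar r_4$ are over $K'$. By (a), (c) and (a) again, $r_5$, $r_6$ and $r_7$ are finite. Since $r_0$ is infinite, $\bar r_7$ is over $K'$ by (b), and hence so is $\bar r_6$.

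Applying Lemma~\ref{lem:three} over $K'$ to $r_5$ and its neighbors $A,r_4,r_6$, we get
\[
\|\bar r_6-q(A)\|^2=\|p(h')-p(A)\|^2 .
\]
Together with the edge $h'A'$ and Lemma~\ref{lem:two}, this shows that $\bar r_6$ is over $K_1$. Rule (c), applied to $r_7$ and the field $K_1$, now says that $r_0$ is finite. This is a contradiction.
\end{proof}

\subsection{Isomers have loose rotors}

\begin{proposition}\label{prop:dichotomy}
If $q$ is an isomer, then for every $\gamma\in\Z^2$ every batch contains a rotor that is loose at $\gamma$.
\end{proposition}

\begin{proof}
Call $\gamma$ \emph{standard} if $p$ and $q$ are congruent on $W+\gamma$. We first show that $\gamma$ is standard whenever some batch has no rotor loose at $\gamma$.

The points $p(r)$, with $r$ ranging over the names of the batch, are generic over $K_0$. Passing from $K_0$ to $K^\gamma$ lowers their transcendence degree by at most $2|W|$. There are $2|W|+1$ modules, so the points of at least one module are generic over $K^\gamma$. Let $K$ be the algebraic closure of the field generated by $K^\gamma$ and the values of $p$ on the rotors of this module. By Lemma~\ref{lem:rotor}, the values of $q$ at its hubs in cell $\gamma$ are over $K$. By Lemma~\ref{lem:two}, so are the values at its arms. The points of its test path are generic over $K$. Lemma~\ref{lem:path}, applied to $b_\gamma y^0_\gamma\cdots y^n_\gamma b_\gamma$, shows that $p$ and $q$ are congruent on the test path together with its inputs. In particular, $\gamma$ is standard.

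Now suppose that the conclusion of the proposition fails, so that some $\gamma$ is standard. Then $q$ is injective on $W+\gamma$. Let $\gamma'=\gamma\pm e_j$. In $H_1$, no rotor is loose at $\gamma'$, because $W+\gamma$ contains at least two of $s_{\gamma'},s_{\gamma'-e_1},s_{\gamma'-e_2}$. In $H_2$, no rotor of the clause $\{(a,x),(b,x)\}$ is loose at $\gamma'$. So $\gamma'$ is standard, and by induction every cell is. Neighboring windows share three non-collinear points, so after applying an isometry we have $q=p$ on the base.

Then $K^\gamma=K_0$ for all $\gamma$, and no rotor is loose. The argument above therefore applies to every module in every cell, and also to its image under $\sigma$. It gives $q=p$ on all test paths and arms. For each rotor we now have
\[
\|p(v_\gamma)-q(h_\gamma)\|^2=\|p(v_\gamma)-p(h_\gamma)\|^2 .
\]
By Lemma~\ref{lem:rotor}, $q(h_\gamma)$ and $p(h_\gamma)$ are over a field over which $p(v_\gamma)$ is generic. Hence they are equal, by Lemma~\ref{lem:two}(ii), and the same holds at $\sigma h_\gamma$.

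In $H_1$, each remaining vertex has three non-collinear neighbors at which $q=p$, so $q=p$ there too. In $H_2$, apply Lemma~\ref{lem:path} over $K_0\langle p(h)\rangle$ to each copy of the path $h,w,h',u,\sigma h$, with the pins as the vertices $t_j$. The resulting isometry fixes the non-collinear positions of the hub and the two pins, so it is the identity. Thus $q=p$ everywhere, and $q$ is not an isomer.
\end{proof}

\subsection{From isomers to colorings}

\begin{proposition}\label{prop:sound}
Every isomer $q$ of a generic realization of $H_1$ or $H_2$ gives an $\cF$-coloring $\chi$. If $q(r+\lambda)-q(r)$ is the same for all base vertices $r$, then $\chi$ is invariant under $\lambda$.
\end{proposition}

\begin{proof}
Consider $H_2$. By Proposition~\ref{prop:dichotomy} and the first clause, $q(x_\gamma)$ equals $q(a_\gamma)$ or $q(b_\gamma)$. These two points are distinct because $ab$ is an edge. Set $\chi(\gamma)=0$ in the first case and $\chi(\gamma)=1$ in the second. The remaining clauses say that both colors occur on each set $\gamma+F$.

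Consider $H_1$. By Proposition~\ref{prop:dichotomy}, $q(a_\gamma)$ and $q(b_\gamma)$ do not depend on $\gamma$. The triangle $abx$ leaves two possible values for $q(x_\gamma)$, and we let $\chi(\gamma)$ record which one occurs. Suppose that $\chi$ is constant on a translate of $F\in\cF$, which we may take to be $F$ itself. Then all the points $q(x_{f_j})$ coincide.

Apply an isometry to $q$ so that this common point is the origin and $q(z^1)$ lies on the positive first axis. Let $K$ be the algebraic closure of the field generated by $L$, $p(x)$ and $p(z^1),\dots,p(z^{m-1})$. Then $q(z^1)$ is over $K$, and by Lemma~\ref{lem:two} so are $q(z^2),\dots,q(z^{m-1})$. Lemma~\ref{lem:three}, applied to $z^0$ and its three neighbors, gives
\[
\|p(z^1)-p(x_{f_0})\|=\|q(z^1)\|=\|p(z^1)-p(x_{f_1})\| .
\]
This contradicts genericity, since $f_0\neq f_1$.

In both cases $\chi(\gamma)$ is determined by the vector $q(x_\gamma)-q(a_\gamma)$, which proves the last assertion.
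\end{proof}

\begin{proposition}\label{prop:U0}
Each of $H_1,H_2$ has a non-empty open set of realizations in which no generic realization has an isomer.
\end{proposition}

\begin{proof}
Fix a generic realization of the base, and place every rotor vertex very close to its pin. Then each rotor has an edge which is longer than the sum of the lengths of the edges joining its ends to their pins, namely $hu_{e_1}$ in $H_1$ and $hw$ in $H_2$. This is an open condition. By the triangle inequality, no rotor is loose in any equivalent placement, and Proposition~\ref{prop:dichotomy} applies.
\end{proof}

\section{Sufficient conditions for the existence of an isomer}\label{sec:sufficient}

We now identify $\R^2$ with $\CC$, keeping $\langle\cdot,\cdot\rangle$ for the real inner product. Our realizations will have rotors that are large compared with the base, and test paths that are large compared with the rotors.

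\subsection{Paths far from their pins}

Consider a path of points $Z_0,\dots,Z_n$, with each $Z_j$ joined to a point $P_j$. We wish to move each $P_j$ to a new position $Q_j$ and to keep all lengths. Thus we look for points
\begin{equation}\label{eq:chain}
Z_j'=Q_j+e^{i\theta_j}(Z_j-P_j)\qquad\text{with}\qquad|Z_j'-Z_{j-1}'|=|Z_j-Z_{j-1}| .
\end{equation}

\begin{lemma}\label{lem:far}
Let $m\geq3$ and $\zeta=e^{2\pi i/m}$. For $Z_j$ near $\zeta^j$ and $P_j,Q_j$ near $0$, the system \eqref{eq:chain} has a smooth solution $\theta_j(\theta,Z,P,Q)$ with $\theta_0=\theta$, such that $\theta_j=\theta$ for all $j$ when $P=Q=0$. The function
\[
\Phi(\varepsilon,\theta,Z,P,Q)=\frac{\theta_n(\theta,Z,\varepsilon P,\varepsilon Q)-\theta}{\varepsilon}
\]
extends smoothly to $\varepsilon=0$. Put $E_j=e^{-i\theta}Q_j-P_j$, and suppose that either $E_0=E_n=0$, or $n=m$ and $E_0=E_n$. Then at $\varepsilon=0$ and $Z_j=\zeta^j$ we have
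\begin{equation}\label{eq:limit}
\Phi=-2\tan(\pi/m)\sum_{j=0}^{n-1}\langle\zeta^j,E_j\rangle .
\end{equation}
\end{lemma}

\begin{proof}
For $P=Q=0$, a rotation through $\theta$ solves \eqref{eq:chain}. Since
\[
\langle\zeta^j-\zeta^{j-1},i\zeta^j\rangle=\langle\zeta^j-\zeta^{j-1},i\zeta^{j-1}\rangle=\sin(2\pi/m)\neq0,
\]
the implicit function theorem determines $\theta_1,\dots,\theta_n$ in turn. The numerator of $\Phi$ vanishes identically at $\varepsilon=0$, so $\Phi$ is smooth.

Take $Z_j=\zeta^j$, let $\delta_j$ be the derivative of $\theta_j(\theta,Z,\varepsilon P,\varepsilon Q)$ at $\varepsilon=0$, and put $c_j=(\zeta^j-\zeta^{j-1})/\sin(2\pi/m)$. Differentiating \eqref{eq:chain} gives $\delta_j-\delta_{j-1}=-\langle c_j,E_j-E_{j-1}\rangle$. We sum by parts. The boundary terms cancel by hypothesis, and $c_{j+1}-c_j=-2\tan(\pi/m)\zeta^j$, which gives \eqref{eq:limit}.
\end{proof}

We apply the lemma in two ways. For a cycle of length $m$, we give the indices $0$ and $n=m$ the same data. The cycle then closes up if $\Phi=0$. For a test path, we take $m=4$ and $\theta=0$, and leave $a$ and $b$ in place. If $\Phi=0$, then $y^0$ and $y^n$ also stay in place, so all edges of the test path have the correct length.

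\subsection{From colorings to isomers of \texorpdfstring{$H_1$}{H1}}

\begin{proposition}\label{prop:complete1}
There is a non-empty open set of realizations of $H_1$ such that, for each generic member, every $\cF$-coloring $\chi$ gives an isomer. The isomer is periodic if $\chi$ is.
\end{proposition}

\begin{proof}
\emph{The base.} For all $\gamma$, put $q(a_\gamma)=p(a)$ and $q(b_\gamma)=p(b)$. Let $q(x_\gamma)$ be $p(x)$ if $\chi(\gamma)=0$, and the reflection of $p(x)$ in the line through $p(a)$ and $p(b)$ otherwise.

To place the wheels, let $(p(a),p(b),p(x),L)$ be $\varepsilon$ times a tuple near $(0,1,i,0)$, and let $p(z^j)$ be near $\zeta^j$. The set $S=\{j:\chi(\gamma+f_j)=1\}$ is non-empty and proper. Since $m$ is prime, $\omega=\sum_{j\in S}\zeta^j$ is non-zero. At the limiting values of the parameters, the sum in \eqref{eq:limit} is $\langle\omega,-2ie^{-i\theta}\rangle$, which has a simple zero as a function of $\theta$. So the wheel can be closed up for all nearby parameters.

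There are finitely many pairs $(F,S)$. Fixing a small $\varepsilon>0$, we get a non-empty open set $B$ of realizations of the base, on which we have chosen for each pair $(F,S)$ a smoothly varying placement of the wheel. This defines $q$ on the base.

Define the \emph{state} of $\gamma$ to be the pair consisting of $\gamma$ modulo $2\Z^2$ and the restriction of $\chi(\gamma+\cdot)$ to $\Omega+\Omega$. We number the possible states $1,\dots,N$. The values of $q$ on $W+\gamma$ depend only on the state of $\gamma$.

\medskip\noindent\emph{The rotors.}
Let $\varepsilon$ be a new small parameter, and fix $\beta_0\in B$. Take a realization of the base near $\beta_0$, and multiply both it and the placement $q$ by $\varepsilon^2$. For each rotor, let $(p(h),p(u),p(w),p(v))$ be $\varepsilon$ times a tuple near $(1,i,i,i)$. For each test path, let $p(y^j)$ be near $i^j$. By \emph{the limit} we mean that $\varepsilon=0$ and that the other parameters take the values just named.

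Consider a rotor on $s$. All of its pins are placed at $p(s)$, so we specify the position of each vertex by its polar angle about $p(s)$. The edges $hu$, $hu_{e_1}$, $hw$, $hw_{e_2}$, $hv$ have the correct lengths when they subtend certain angles $\phi_1,\psi_1,\phi_2,\psi_2,\phi$ at this point. By the cosine rule, these angles are smooth functions of the parameters, and all equal $\pi/2$ in the limit. For an arbitrary angle $\vartheta$, place $h_\gamma$ at the angle
\[
\Theta(\gamma)=\vartheta+\sum_{j:\ \gamma_j\text{ odd}}(\psi_j-\phi_j).
\]
Place $u_\gamma$ at the angle
\[
\begin{cases}
\Theta(\gamma)+\phi_1=\Theta(\gamma-e_1)+\psi_1&\text{if $\gamma_1$ is odd},\\
\Theta(\gamma)-\phi_1=\Theta(\gamma-e_1)-\psi_1&\text{if $\gamma_1$ is even},
\end{cases}
\]
and place $w_\gamma$ in the same way using the second coordinate. Place $v_\gamma$ at either of the angles $\Theta(\gamma)\pm\phi$. All edges of the rotor now have the correct length, whatever the value of $\vartheta$ and the choice of signs.

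\medskip\noindent\emph{The test paths.}
Consider a module, and let $\vartheta_1,\dots,\vartheta_N$ be the free angles of its rotors. Put $\tau_{lk}=1$ for $k\leq l$ and $\tau_{lk}=-1$ for $k>l$. The $N\times N$ matrix $(\tau_{lk})$ is invertible. In a cell of state $l$, we use the sign $\tau_{lk}$ for the arm of the $k$-th rotor.

The positions of the inputs in cell $\gamma$ now depend only on its state $l$. Apply Lemma~\ref{lem:far} with $Z_j=p(y^j)$, $P_j=p(t_j)/\varepsilon$ and $Q_j=q(t_j+\gamma)/\varepsilon$, all of which extend smoothly to $\varepsilon=0$. We get one equation $\Phi_l=0$ for each state $l$ that occurs in some $\cF$-coloring. In the limit, inputs from the base have $P_j=Q_j=0$, and the $k$-th arm has $P_j=i$ and $Q_j=\tau_{lk}ie^{i\vartheta_k}$. Arms occur at indices divisible by $4$, so \eqref{eq:limit} gives
\[
\Phi_l=2\sum_{k=1}^N\tau_{lk}\sin\vartheta_k .
\]
These functions vanish at $\vartheta_1=\dots=\vartheta_N=0$, where their differentials are linearly independent. By the implicit function theorem, the equations have a common solution for all parameters near the limit. Fixing a small $\varepsilon>0$ gives the required open set.

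The placement $q$ is not congruent to $p$, since all the vertices $a_\gamma$ coincide. Its values in a cell depend only on the state of that cell, so it is periodic if $\chi$ is.
\end{proof}

\subsection{From colorings to isomers of \texorpdfstring{$H_2$}{H2}}

\begin{proposition}\label{prop:complete2}
There is a non-empty open set of realizations of $H_2$ such that, for each generic member, every $\cF$-coloring $\chi$ gives an isomer $q$. The values of $q-p$ in cell $\gamma$ depend only on the restriction of $\chi(\gamma+\cdot)$ to $\Omega$.
\end{proposition}

\begin{proof}
Let $(p(a),p(b),p(x),L)$ be $\varepsilon^2$ times a tuple near $(0,2+2i,1+i,I)$. For each rotor, let $(p(h),p(w),p(h'),p(u),p(v))$ be $\varepsilon$ times a tuple near $(1,i,-1,-i,i)$. Let $p(y^j)$ be near $i^j$. We define the limit as before.

Keep all $a_\gamma$ and $b_\gamma$ in place. Put $q(x_\gamma)=p(a_\gamma)$ if $\chi(\gamma)=0$, and $q(x_\gamma)=p(b_\gamma)$ otherwise. This already ensures that $q$ is not congruent to $p$. No edge joins module vertices in different cells, so it suffices to place one module in cell $0$, for each of the finitely many possible restrictions of $\chi$ to $\Omega$.

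Suppose that a rotor on $(A,A')$ is not loose. We give $r$ and $\sigma r$ the same position for each of its vertices $r$. We then have to close up a cycle $h,w,h',u$ of length $4$, with pins $A,A',A',A$. We divide all positions by $\varepsilon$ and apply Lemma~\ref{lem:far}. In the limit, the sum in \eqref{eq:limit} is
\[
\pm\bigl\langle i-1,\ e^{-i\theta}(2+2i)-(1+i)\bigr\rangle=\mp4\sin\theta .
\]
Hence there is a smooth solution with $\theta=0$ in the limit. We place the arm counterclockwise from the hub, as seen from $A$. In the limit, $q(v)/\varepsilon=q(\sigma v)/\varepsilon=i$.

Suppose instead that the rotor is loose. The edges $hw$, $wh'$, $h'u$, $u(\sigma h)$ must subtend certain angles at the point $q(A)=q(A')$. These angles are smooth in the parameters and equal $\pi/2$ in the limit. Place $h$ at an arbitrary polar angle $\vartheta$, and move counterclockwise through the four angles to place $w,h',u,\sigma h$. Then move clockwise through the same four angles to place $\sigma w,\sigma h',\sigma u$ and to return to $h$. The cycle closes exactly, for every $\vartheta$. In the limit, each of $q(v)/\varepsilon$ and $q(\sigma v)/\varepsilon$ is $\pm ie^{i\vartheta}$, and we may choose the two signs independently.

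Since $\chi$ is an $\cF$-coloring, the clause of the module contains a literal whose two rotors are loose. Give these two rotors free angles $\vartheta_1,\vartheta_2$, and signs $(+,+)$ and $(+,-)$ respectively. Give all other loose rotors the angle $0$ and the signs $(+,+)$. By \eqref{eq:limit}, the equations for the test path and for its image under $\sigma$ become, in the limit,
\[
\sin\vartheta_1+\sin\vartheta_2=0,\qquad\sin\vartheta_1-\sin\vartheta_2=0 .
\]
The solution $(0,0)$ is non-degenerate, so it persists for all nearby parameters. Fixing a small $\varepsilon>0$ completes the proof.
\end{proof}

\section{Higher dimensions and proof of the reduction}\label{sec:lift}

\subsection{Lifting \texorpdfstring{$H_2$}{H2}}

Let $d\geq3$, and write the elements of $\Z^d$ as $(\gamma,\mu)\in\Z^2\times\Z^{d-2}$. We define a graph $\tilde G$ with a vertex $v_{(\gamma,\mu)}$ for each name $v$ of $H_2$ and each $(\gamma,\mu)$. Its vertices are mapped onto those of $H_2$ by
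\[
\Pi(v_{(\gamma,\mu)})=\sigma^{\mu_1}v_\gamma .
\]
Two distinct vertices, in cells $(\gamma,\mu)$ and $(\gamma',\mu')$, are adjacent if $\|\mu-\mu'\|_\infty\leq4$ and their images under $\Pi$ are equal or adjacent. This is the covering graph of a $\Z^d$-gain graph $G$.

Let $(\hat p,\hat L)$ be a realization of $G$ for which $\hat Le_3,\dots,\hat Le_d,e_1,e_2$ are linearly independent, and let $T$ be the span of the first $d-2$ of these vectors. The Gram--Schmidt process, applied in this order, identifies $T^\perp$ with $\R^2$. The orthogonal projection of $\hat p$ to $T^\perp$ is constant on the fibers of $\Pi$, and defines a realization $(p,L)$ of $H_2$.

The map $(\hat p,\hat L)\mapsto(p,L)$ is continuous and surjective. It preserves genericity, because the orthonormal basis is algebraic over the field generated by $\hat Le_3,\dots,\hat Le_d$, and the other coordinates of $(\hat p,\hat L)$ are algebraically independent over that field.

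\begin{lemma}\label{lem:lift}
Up to isometries of $\R^d$, the isomers of $(G,\hat p,\hat L)$ are exactly the placements $\hat q=\hat p+(q-p)\circ\Pi$, where $q$ is an isomer of $(H_2,p,L)$ in $T^\perp$.
\end{lemma}

\begin{proof}
Let $\hat q$ be equivalent to $\hat p$. On a fiber $\Pi^{-1}(r)$, the coordinate $\mu$ ranges over a coset of $\Z^{d-2}$ or of $2\Z\times\Z^{d-3}$. The vertices of the fiber with $\|\mu-\mu^0\|_\infty\leq2$ form a clique for each $\mu^0$, and $\hat q$ is congruent to $\hat p$ on this clique. So all second differences of $\hat q$ along the fiber vanish. It follows that there is a linear isometric embedding $M_r:T\to\R^d$ with
\[
\hat q(y)-\hat q(y')=M_r(\hat p(y)-\hat p(y'))\qquad\text{for }y,y'\in\Pi^{-1}(r).
\]

Let $rr'$ be an edge of $H_2$. Choose an edge between the two fibers whose ends satisfy $\|\mu-\mu'\|_\infty\leq1$. Its translates by $\{0\}\times2\Z^{d-2}$ join the same two fibers and have the same length, which forces $M_r=M_{r'}$. Since $H_2$ is connected, after an isometry every $M_r$ is the inclusion. Then $\hat q=\hat p+t\circ\Pi$ for some map $t$ to $\R^d$.

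Put $\Delta=t(r')-t(r)$. Every edge vector $P$ of $\hat p$ from the fiber of $r$ to that of $r'$ satisfies $2\langle P,\Delta\rangle+\|\Delta\|^2=0$. Replacing $\mu'$ by $\mu'+2e_j$ in the chosen edge gives another such edge, so $\Delta\perp T$. After a translation, $t$ takes values in $T^\perp$, and we put $q=p+t$.

Finally, for any placement $q$ in $T^\perp$, any $y\in\Pi^{-1}(r)$ and any $y'\in\Pi^{-1}(r')$, with $r,r'$ now arbitrary, the placement $\hat q=\hat p+(q-p)\circ\Pi$ satisfies
\[
\|\hat q(y)-\hat q(y')\|^2-\|\hat p(y)-\hat p(y')\|^2=\|q(r)-q(r')\|^2-\|p(r)-p(r')\|^2 .
\]
So both equivalence and congruence are preserved in both directions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}

\begin{proof}
For $d=2$, let $G$ be the gain graph with covering graph $H_1$. The three assertions are Propositions~\ref{prop:sound}, \ref{prop:complete1} and~\ref{prop:U0}.

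For $d\geq3$, let $G$ be the gain graph defined above. Isometries preserve $\Lambda$-periodicity. If $\hat q$ in Lemma~\ref{lem:lift} is $\Lambda$-periodic, then its projection $q$ satisfies the hypothesis of the last assertion of Proposition~\ref{prop:sound} for all $\lambda\in\Lambda\cap\Z^2$. This proves (i). For (iii), let $U_0$ be the preimage of the open set in Proposition~\ref{prop:U0}.

For (ii), let $U_1$ be the preimage of the open set in Proposition~\ref{prop:complete2}, and lift the isomer constructed there. The displacement $\hat q-\hat p$ takes finitely many values. If $\chi$ is invariant under $\Lambda_0\leq\Z^2$, then the displacement is invariant under $\Lambda_0\times2\Z^{d-2}$, so $\hat q$ is periodic if $\chi$ is.

The displacement is orthogonal to $\hat Le_3$, and the numbers $\langle\hat p(y),\hat Le_3\rangle$ are pairwise distinct by genericity. Hence $\hat q$ is injective. Only finitely many vectors of length at most $1$ occur as differences $\hat q(y)-\hat q(y')$, because $\hat L$ is non-singular and the displacement takes finitely many values. So the distances between distinct vertices are bounded away from zero.

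In both cases the construction of $G$ from $\cF$ is explicit.
\end{proof}

\begin{remark}
The bound $d\geq2$ in Theorem~\ref{main:undecidable} is sharp. On the line, an equivalent placement of a connected covering graph is given, up to translation, by a sign for each edge such that the signed edge vectors sum to zero around each cycle. For generic $(p,L)$ these equations must hold identically in $(p,L)$. The cycle space has a computable finite generating set as a module over $\Q[t,t^{-1}]$. The admissible sign patterns therefore form an explicit one-dimensional subshift of finite type, for which the existence of a pattern (or a periodic pattern) using both signs is decidable.
\end{remark}

\begin{remark}
Two related questions are not settled here. First, our isomers for $d=2$ have finite image, and we do not know whether Theorem~\ref{main:undecidable} holds in the plane if only uniformly discrete isomers are admitted. Second, by Theorem~\ref{thm:reduction}(iii), each of our graphs has \emph{some} absolutely globally rigid generic realization. We do not know whether this weaker property of a gain graph is decidable.
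\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:coloring}}\label{app}

\begin{proof}
Number the tiles $1,\dots,r$. If there is no correctly matched array with $6$ columns and $2$ rows, take $\cF=\{\{0,e_1\},\{0,2e_1\}\}$, which has no coloring. Otherwise, encode tile $t$ by the horizontal binary word
\[
1111\ 0000\ 10\ c_1\cdots c_r\ 10,
\]
where $c_t=01$ and $c_j=10$ for $j\neq t$. These words have the same length $\ell=2r+12$ and the same number of ones. In any concatenation, the only maximal runs of length at least three are the initial $1111$ and $0000$ of each word.

Let $B=\{0,\dots,5\ell-1\}\times\{0,1\}$. Call a pattern $B\to\{0,1\}$ \emph{legal} if it, or its complement, consists of $5\ell$ consecutive columns of the code of a correctly matched $6\times2$ array. Its \emph{alignment} is the pair of residues modulo $\ell$ at which the runs $1111$ and $0000$ start. Since $4\not\equiv-4\pmod\ell$, the alignment determines the word boundaries and whether the code was complemented. It can be read from any $2\ell$ consecutive symbols of a row.

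Suppose that $\alpha\leq\beta$ pointwise, where both patterns are legal. Every run $1111$ of $\alpha$ is one of $\beta$, and every run $0000$ of $\beta$ is one of $\alpha$. So the patterns have the same alignment. Corresponding complete words have equally many ones, and are therefore equal. In particular, $\alpha=\beta$ on the \emph{middle part} $\{\ell,\dots,4\ell-1\}\times\{0,1\}$ of $B$.

Let $\cF$ consist of the subsets of $B$ on which no legal pattern is constant. This family is computable, it contains $B$, and each member has at least two elements. The code of a tiling is legal on every translate of $B$. It is therefore an $\cF$-coloring, and it is periodic if the tiling is.

Conversely, let $\chi$ be an $\cF$-coloring, and consider its pattern on a translate of $B$. Neither its set of zeros nor its set of ones belongs to $\cF$. Legal patterns are closed under complementation, so there are legal patterns $\alpha,\beta$ with $\alpha\leq\chi\leq\beta$ on this translate. Hence $\chi$ agrees with a legal pattern on the middle part.

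The middle parts of two translates differing by $e_1$ or $e_2$ share at least $2\ell$ consecutive symbols of a row, so their alignments are consistent. Thus, after a translation and possibly complementation, $\chi$ is the code of an array of tiles indexed by $\Z^2$. The code of each $2\times2$ subarray lies in the middle part of some translate of $B$, so the array is a tiling. It is periodic if $\chi$ is.
\end{proof}

\end{document}
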